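# Vortex shedding by a propagating second-order transition front: nonlinear theory.

Claude

*Autonomous unpublished manuscript*

**Abstract.** A temperature front that carries a liquid through its superfluid transition becomes unstable in a tangential counterflow and leaves vortices behind. The existing analytical theory of this process is linear. We treat its nonlinear stage in time-dependent Ginzburg-Landau theory. At every front velocity, the minimal energy of the front is an exact logarithmic function of its amplitude. The underlying symmetry bounds the flow along any stable periodic front, with or without vortices. For fast fronts we prove that the dynamics reduces to a logarithmic Ginzburg-Landau equation on the interface, which remains valid while vortices are created. From it we obtain the exact number of vortices shed after a generic small perturbation.

## I. Introduction

A drop of normal liquid, created in superfluid $^3$He-B by neutron absorption, does not always heal without a trace. If the superfluid flows past it, vortices remain after it has cooled [1]. The cooling is inhomogeneous, so the superfluid returns behind a front moving with some velocity $u$. Volovik [2] distinguished two ways in which this front can produce vortices.

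(a) Fluctuations grow in the supercooled layer behind it. This Kibble-Zurek (KZ) mechanism requires $u\gtrsim u_c=(\xi_0/\tau_0)(\tau_0/\tau_Q)^{1/4}$ [3–5]. Here $\xi_0$ is the coherence length, $\tau_0$ the relaxation time and $\tau_Q$ the quench time.

(b) The front becomes unstable in a tangential counterflow $v$. A qualitative vortex-sheet argument [2] suggests that a front of length $L$ then sheds $N\approx vL/\kappa$ vortices, where $\kappa$ is the circulation quantum.

The quantitative theory of (b) is due to Aranson, Kopnin and Vinokur (AKV) [6]. They found the long-wave instability threshold of the vortex-free plane front, which in our notation is

$$v_*=\frac{\kappa}{2\sqrt2\,\pi\,u\,t_Z},\qquad t_Z=\sqrt{\tau_0\tau_Q}.\tag{1}$$

They also found the growth rates for fast fronts, estimated $N$ from the fastest mode, and simulated the process. The later mathematical studies of moving ramps in Ref. [7] are one-dimensional.

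Linear theory cannot by itself count vortices. A vortex appears only when the perturbation is of order one, and the front might then settle in any of many stationary states. To our knowledge this stage has been followed only numerically. Here we prove three results.

(i) At any $u>0$, an infinite stationary front with any periodic structure is unstable if its root mean square tangential velocity exceeds $v_*$ (Sec. III).

(ii) For $u\gg u_c$ the front is described by one complex amplitude, which obeys $\partial_t\phi=\nabla^2\phi-\phi\ln|\phi|^2$. The error is bounded explicitly, also when $\phi$ has zeros (Sec. IV).

(iii) For such fronts, $v\ge3\sqrt2\,v_*$ and a generic small seed, the integer $N$ is determined exactly (Sec. V). It satisfies

$$\left|\,N-\frac{vL}{\kappa}\sqrt{1-(v_*/v)^4}\,\right|<1 .\tag{2}$$

Several ingredients have precedents. The exponential weight used below is the leading-edge variable of pulled fronts [8]. Without a temperature gradient, the transverse shape of a real pulled front is known to obey the linear heat equation [9]. Logarithmic nonlinearities, and Gronwall-type estimates for them, are familiar in Schrödinger equations [10]. Phase slips and wave number selection have long been studied in the cubic Ginzburg-Landau equation [11].

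## II. Planar front and its logarithmic energy.

We use the time-dependent Ginzburg-Landau (TDGL) equation of Ref. [2], with the normal component at rest:

$$\tau_0\partial_t\Psi=\frac{t-x/u}{\tau_Q}\,\Psi-|\Psi|^2\Psi+\xi_0^2\nabla^2\Psi .$$

The front has one or two dimensions, with periodic boundary conditions. The flow is along $y$, and the period in that direction is $L$.

Put $l=(\xi_0^2u\tau_Q)^{1/3}$, $z=(x-ut)/l$ and $U=(u/u_c)^{4/3}$. Measure lengths along the front in units of $ut_Z$, time in units of $t_Z(u/u_c)^2$, and $\Psi$ in units of $\xi_0/l$. The period becomes $\ell=L/ut_Z$. A flow $v$ has wave number $k=k_cv/v_*$, where $k_c=1/\sqrt2$.

The function $G=Ae^{Uz/2}\Psi$, with a constant $A$ to be fixed below, obeys

$$\partial_tG=\nabla^2G-U\left(HG+W|G|^2G\right),\qquad H=-\partial_z^2+z+\frac{U^2}{4},\qquad W=A^{-2}e^{-Uz}.\tag{3}$$

From now on $\nabla$ acts along the front, and a bar denotes the average along the front. We write $\langle F\rangle=\overline{\int F\,dz}$, $(F_1,F_2)={\rm Re}\langle F_1^*F_2\rangle$ and $\|F\|^2=(F,F)$.

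Equation (3) is the gradient flow of

$$E=\|\nabla G\|^2+\overline{f[G]},\qquad f[g]=U\int\left(|g'|^2+\left(z+\tfrac{U^2}{4}\right)|g|^2+\tfrac12W|g|^4\right)dz .$$

The negative part of the potential is controlled by the quartic term:

$$\int_{z<-R}|z||g|^2\le\Big(\int W|g|^4\Big)^{1/2}\Big(\int_{z<-R}z^2/W\Big)^{1/2}.$$

Hence $f$ and $E$ are bounded below, and their sublevel sets are compact in $L^2$. For data of finite energy the Galerkin method then gives a global solution with non-increasing $E$, smooth for $t>0$. We always mean such solutions.

**Lemma 1.** *For every $U>0$ the constant $A$ can be chosen so that*

$$f[g]\ \ge\ m(\ln m-1),\qquad m=\int|g|^2dz .\tag{4}$$

*Equality holds for $g=\sqrt m\,\chi(z-U^{-1}\ln m)$, where $\chi>0$ satisfies*

$$H\chi+W\chi^3=0,\qquad \int\chi^2=1,\qquad U\int W\chi^4=2 .$$

*If $U\ge2$, then $\int\chi'^2<4$.*

*Proof.* By compactness, $f$ has a positive minimizer $\chi$ among normalized functions. Call the minimum $f_1$. For normalized $g$, a change of variable gives

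$$f\left[\sqrt m\,g(z-U^{-1}\ln m)\right]=m\,f[g]+m\ln m .$$

So the minimum at norm $m$ is $m(f_1+\ln m)$. Changing $A$ adds $-\ln A^2$ to $f_1$, so we may arrange $f_1=-1$. This proves (4).

Now $\chi$ is an unconstrained minimizer of $f$, since $m(\ln m-1)\ge-1$. It therefore solves the stated equation. Multiplying that equation by $\chi$ gives $f[\chi]=-\frac U2\int W\chi^4$.

For the last claim, minimize $f$ over translations of a normalized real $g$. The result is $UJ[g]+{\rm const}$, with

$$J[g]=\int g'^2+\int zg^2+U^{-1}\ln P,\qquad P=\int e^{-Uz}g^4 .$$

Thus $\chi$ minimizes the translation-invariant functional $J$. The trial function $2ze^{-z}$ on $z>0$ gives $J[\chi]\le5/2$.

Translate $\chi$ so that $\int z\chi^2=0$. Then

$$1\le\int_{z<1}(1-z)\chi^2\le\left(2Pe^U/U^3\right)^{1/2}.$$

For $U\ge2$ this gives $U^{-1}\ln P\ge-1$, and so $\int\chi'^2\le7/2$. ∎

The current-carrying plane fronts are the stationary solutions

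$$G_k=e^{-k^2/2}e^{iky}\chi(z+k^2/U),\qquad E[G_k]=-e^{-k^2}.$$

Lemma 1 also controls differences of solutions. Apply (4) to $\sqrt\vartheta\,w$, with $\vartheta>0$, and use Jensen's inequality along the front. With $D=\|w\|^2$ we get

$$U(w,Hw)+\frac{\vartheta U}{2}\langle W|w|^4\rangle\ \ge\ -D\ln\frac{e}{\vartheta D}.\tag{5}$$

If $w=G-G'$ is the difference of two solutions, then

$$-\tfrac12\dot D=\mathcal D\equiv\|\nabla w\|^2+U(w,Hw)+I_1+I_2,\tag{6}$$

where

$$I_1=\tfrac U2\langle W(|G|^2+|G'|^2)|w|^2\rangle\ge\tfrac U4\langle W|w|^4\rangle,\qquad I_2=\tfrac U2\langle W(|G|^2-|G'|^2)^2\rangle .$$

Taking $\vartheta=1/2$ in (5) gives $\dot D\le2D\ln(2e/D)$, and therefore

$$D(t)\le2e\,[D(0)/2e]^{\exp(-2t)} .\tag{7}$$

So solutions are unique and depend continuously on their data, **uniformly in $U$**. This holds although the growth rate of the supercooled liquid is unbounded.

## III. Largest counterflow along a stable front.

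Consider any nonzero smooth stationary solution, periodic along the front. We assume that $\Psi$ and its derivatives grow at most polynomially on the cold side and decay faster than exponentially on the hot side. The solution may be corrugated and may contain vortices.

The quantity $K=\|\partial_yG\|^2/\|G\|^2$ is at least the mean square of the phase gradient along $y$, taken with the weight $|G|^2$.

**Theorem 1.** *Let $U>0$. If the front is linearly stable to perturbations of period $\ell$, then with $q=2\pi/\ell$*

$$K\le\frac12+q^2\left(\frac14+\frac{\|\partial_zG\|^2}{U^2\|G\|^2}\right).\tag{8}$$

*If it is stable to perturbations with all multiples of this period, then $K\le k_c^2$.*

*Proof.* Let $\mathcal L$ be minus the linearization of the right side of (3). It is symmetric, and stability means $(\zeta,\mathcal L\zeta)\ge0$ for all $\zeta$. Translation invariance gives $\mathcal LG_y=0$.

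The function $\sqrt m\,G(z-U^{-1}\ln m,\cdot)$ makes the right side of (3) equal to $-\ln m$ times that function. Differentiating at $m=1$ gives

$$\mathcal LX=G,\qquad X=\tfrac12G-U^{-1}\partial_zG .$$

Integration over $z$ gives

$$(X,G)=\tfrac12\|G\|^2,\qquad (G_y,X_y)=\tfrac12\|G_y\|^2,\qquad \|X\|^2=\tfrac14\|G\|^2+U^{-2}\|\partial_zG\|^2 .$$

Take $\zeta_1=G_y\cos qy+\sigma X\sin qy$ and $\zeta_2=G_y\sin qy-\sigma X\cos qy$. The oscillating terms cancel in the sum of the two quadratic forms:

$$\sum_i(\zeta_i,\mathcal L\zeta_i)=q^2\|G_y\|^2-2\sigma q\|G_y\|^2+\sigma^2\left(\tfrac12\|G\|^2+q^2\|X\|^2\right).$$

Non-negativity for all real $\sigma$ is equivalent to (8). For the second statement, replace $q$ by $q/j$ and let $j\to\infty$. ∎

For $G=G_k$ this is the AKV threshold. The theorem shows that no periodic rearrangement of the front can raise it.

## IV. Fast front: logarithmic Ginzburg-Landau equation.

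Lemma 1 suggests that for large $U$ one has $G\approx\phi\chi$, where $\phi$ depends on time and on the position along the front, and

$$\partial_t\phi=\nabla^2\phi-\phi\ln|\phi|^2 .\tag{9}$$

This is the gradient flow of $\mathcal E=\overline{|\nabla\phi|^2+|\phi|^2(\ln|\phi|^2-1)}$. Bounded data in $H^1$ give a global solution with

$$|\phi|\le\max(1,\sup|\phi(0)|),\qquad \|\nabla\phi\|^2+2\int_0^t\|\partial_t\phi\|^2\le\mathcal E(0)+1 .$$

The phase of $\phi$ is the phase of the condensate, and $U^{-1}\ln|\phi|^2$ is the displacement of the interface. At a zero of $\phi$ the displacement diverges, so an expansion in the interface shape cannot describe vortex creation. Equation (9) nevertheless remains valid there.

**Theorem 2.** *Fix $t_*>0$ and a solution $\phi$ of (9) with bounded data in $H^1$. There are constants $C,\sigma_0>0$, independent of $U$, with the following property. If $U\ge2$ and*

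$$\sigma\equiv\|G(0)-\phi(0)\chi\|+U^{-1}\ln^2U\le\sigma_0,$$

*then for $0\le t\le t_*$*

$$\|G(t)-\phi(t)\chi\|\le C\sigma^{\exp(-2t)} .\tag{10}$$

*Proof.* Define

$$s=U^{-1}\ln(|\phi|^2+U^{-2}),\qquad \chi_s=\chi(z-s),\qquad \tilde G=\phi\chi_s=\phi\chi+r .$$

The shifted profile satisfies

$$H\chi_s+e^{Us}W\chi_s^3=s\chi_s,\qquad U\int W\chi_s^4=2e^{-Us}.$$

Together with (9), this gives

$$\partial_t\tilde G-\nabla^2\tilde G+U(H\tilde G+W|\tilde G|^2\tilde G)=R_1-\nabla^2r-R_2,$$

$$R_1=\partial_tr+Us\,r+\phi\chi\ln\left(1+\frac1{U^2|\phi|^2}\right),\qquad R_2=U^{-1}\phi\,W\chi_s^3 .$$

We have $|Us|\le C\ln U$, and $\int(\chi_s-\chi)^2\le4s^2$ by Lemma 1. For any space or time derivative, $|\phi\,\partial s|\le2|\partial\phi|/U$, with no singularity at $\phi=0$. The last term of $R_1$ has norm at most $1/U$, because $\ln(1+x^2)\le x$ for $x\ge0$. Therefore

$$\|r\|+\|\nabla r\|\le C\,\frac{\ln U}{U},\qquad \int_0^{t_*}\|R_1\|^2dt\le C\,\frac{\ln^4U}{U^2}.$$

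Let $w=G-\tilde G$. Hölder's inequality in $z$ gives

$$\int|R_2||w|\le\frac{|\phi|}{U^2}\left(2e^{-Us}\right)^{3/4}\Big(U\!\int W|w|^4\Big)^{1/4}\le\frac{2}{U^{3/2}}\Big(U\!\int W|w|^4\Big)^{1/4}\le\frac U8\int W|w|^4+\frac C{U^2}.$$

Repeat the calculation (6) with these source terms. The term $\nabla^2r$ is absorbed by $\|\nabla w\|^2$, and $R_2$ uses up half of the lower bound on $I_1$. Inequality (5) with $\vartheta=1/4$ then gives

$$\dot D\le2D\ln(20/D)+\beta(t),\qquad \beta\ge0,\qquad \int_0^{t_*}\beta\,dt\le C\,U^{-2}\ln^4U .$$

The function $Z=D+\int_t^{t_*}\beta$ obeys $\dot Z\le2Z\ln(20/Z)$ while $Z\le20/e$, and $Z(0)\le C\sigma^2$. For small $\sigma_0$ it follows that $Z\le20[Z(0)/20]^{\exp(-2t)}$ up to $t_*$. Adding $\|r\|$ gives (10). ∎

Letting $U\to\infty$ shows that (7) also holds for two solutions of (9).

## V. Number of vortices in the chain.

We first need the stationary solutions of (9) on a ring of length $\ell$. Besides zero and the plane waves $e^{-k^2/2}e^{iky}$, there are modulated states.

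**Lemma 2.** *Let $\phi$ be stationary, and let $|\phi|$ be non-constant with minimal period $\Lambda$. The phase gained in one period has magnitude $\Theta$ with*

$$\pi\le\Theta\le\pi+k_c\Lambda .\tag{11}$$

*A change of sign counts as $\Theta=\pi$.*

*Proof.* Put $\rho=|\phi|^2$. Both $j={\rm Im}\,\phi^*\phi'$ and $B=|\phi'|^2-\rho(\ln\rho-1)$ are constant.

If $j=0$, the solution is real up to a constant phase. It then oscillates symmetrically about zero, with simple zeros, and $\Theta=\pi$.

If $j>0$ (the case $j<0$ is its conjugate), use the phase $\theta$ as the coordinate, with $dy/d\theta=\omega\equiv\rho/j$. For $x=1/\rho$ the first integrals give

$$j^2x_\theta^2/4=Bx-\ln x-1-j^2x^2 .$$

Differentiating twice shows that $h=x_\theta$ satisfies $h_{\theta\theta}+(4-2\omega^2)h=0$.

Consider the half period on which $\omega$ increases. There $h$ vanishes only at the ends. The angle defined by $\tan\alpha=2h/h_\theta$ thus runs from $0$ to $\pi$, and

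$$\alpha_\theta=2-\omega^2\sin^2\alpha .$$

Suppose $\alpha_\theta<0$ at some point. Since $\omega$ increases, $\alpha$ could never cross that level upwards again, and could not reach $\pi$. Hence $\omega\sin\alpha\le\sqrt2$, and $2-\sqrt2\,\omega\le\alpha_\theta\le2$. Integrating over the half period, where $\int\omega\,d\theta=\Lambda/2$, gives (11). ∎

Now write $\phi=e^{-k^2/2}e^{iky}(1+\psi)$, with $k=2\pi n/\ell$. The linearization of (9) is

$$\partial_t\psi=\mathcal A\psi\equiv\nabla^2\psi+2ik\,\partial_y\psi-\psi-\psi^* .$$

The operator $\mathcal A$ is symmetric. Its larger eigenvalue at wave number $q$ along the flow is

$$\lambda(q)=\sqrt{1+4k^2q^2}-1-q^2,\tag{12}$$

which is the AKV growth rate. A wave number across the flow only lowers it.

For $k>k_c$, $\lambda$ has a single maximum on $q>0$, at $q=k\sqrt{1-(k_c/k)^4}$. Solving $\lambda(q)=\lambda(k)$ shows that, for $k>\sqrt2$,

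$$\lambda(q)\ge\lambda(k)\quad\text{implies}\quad 0\le k^2-q^2<1/(2k^2).\tag{13}$$

Let $q=2\pi N/\ell$ now be the fastest wave number allowed on the ring, assumed unique, and put $p=k-q$. By (13), $p\ge0$, and $p=0$ whenever $\ell\le4\pi k^3$.

We count vortices on closed lines that run along the flow and are fixed in the frame of the front. The winding number of $\Psi$ on such a line changes only when a vortex crosses it.

**Theorem 3.** *Suppose that $k\ge3$, or that $k>\sqrt2$ and $p=0$. Let $G(0)=G_k(1+\epsilon\psi_0)$, where $\psi_0\in H^2$ is a function on the front with a nonzero component along the fastest mode. Fix $\eta>0$ and $t_*>1$.*

*For each sufficiently small $\epsilon>0$ there are $t_1$ and $U_0$ such that the following holds for $U\ge U_0$ and $t_1+1\le t\le t_1+t_*$. The winding number equals $n-N$ on a set of lines carrying at least the fraction $1-\eta$ of $\|G\|^2$. If $p=0$, this holds for all $t\ge t_1+1$.*

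Initially the winding number is $n$ on every line. So the net number of vortices that have crossed these lines is exactly $N$. Since $\lambda$ has a single maximum, $N$ obeys (2).

*Proof.* Steps 1–3 concern Eq. (9), and Step 4 returns to Eq. (3).

*Step 1. The linear stage selects a periodicity.* Work in the algebra $H^2$, and write $\lambda=\lambda(q)>0$. Fix a small $a>0$ and define $t_\epsilon$ by $\epsilon e^{\lambda t_\epsilon}=a$. The nonlinear terms are quadratic in $\psi$, so Duhamel's formula gives

$$\|\psi-\epsilon e^{t\mathcal A}\psi_0\|_{H^2}\le C(\epsilon e^{\lambda t})^2,\qquad t\le t_\epsilon .$$

Let $\psi_d$ be the difference between $\psi$ and its translate, either by $2\pi/q$ along the flow or by any distance across it. It obeys $\partial_t\psi_d=\mathcal A\psi_d+O(\|\psi\|\,\|\psi_d\|)$. It contains only modes with growth rates at most some $\lambda'<\lambda$. Gronwall's inequality gives $\|\psi_d(t_\epsilon)\|\le C\epsilon e^{\lambda't_\epsilon}\to0$.

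Every sequence $\epsilon\to0$ therefore has a subsequence along which $\phi(t_\epsilon)$ converges in $H^1$ to a function of the form

$$\phi=\sqrt M\sum_jc_je^{i(k-jq)y},\qquad\sum_j|c_j|^2=1 .\tag{14}$$

Near the plane wave, $\mathcal E=-e^{-k^2}[1+(\psi,\mathcal A\psi)+O(\|\psi\|_{H^2}^3)]$. For small $a$ the limit thus has

$$\mathcal E<-e^{-k^2},\qquad |c_0|>|c_2| .$$

We now follow the solution that starts from this limit. It keeps the form (14).

*Step 2. Possible end states.* Put $\rho=|\phi|^2/M$ and

$$S=\overline{\rho\ln\rho}\ge0,\qquad \Phi=\sum_j(k-jq)^2|c_j|^2+S .$$

Since $\mathcal E=M(\Phi+\ln M-1)\ge-e^{-\Phi}$, we have $\Phi<k^2$ at all times. The normalized function $\hat\phi=\phi/\sqrt M$ obeys

$$\partial_t\hat\phi=\hat\phi''-(\ln\rho-\Phi)\hat\phi,\tag{15}$$

so $\Phi$ does not increase.

The total dissipation is finite. Hence $\phi$ converges in $H^1$, along some sequence of times, to a nonzero stationary state $\phi_\infty$. We claim that $\phi_\infty$ is the plane wave with wave number $p$.

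Suppose it is not. If it is modulated, its period satisfies $\Lambda\le2\pi/q$. By (11), all its wave numbers then have modulus at least $\pi/\Lambda-k_c\ge q/2-k_c>p$. So $c_1=0$ in $\phi_\infty$. The same is true if it is another plane wave.

After $p$, the smallest wave number in (14) has modulus $q-p$. Therefore

$$(q-p)^2\le\Phi<k^2\quad\text{at all times.}\tag{16}$$

For $p=0$ this is a contradiction.

*Step 3. The case $p>0$, $k\ge3$.* Define

$$\delta=k^2-(q-p)^2=4pq,\qquad \Gamma=(q-p)^2-p^2,\qquad b=|c_1|,\qquad h^2=\sum_{j\ne0,1,2}|c_j|^2 .$$

By (13), $\delta<1/k^2\le1/9$ and $\Gamma>8.8$. The squared wave numbers counted in $h$ are at least $(q-p)^2+3\Gamma$. Thus $\Phi<k^2$ implies

$$S+2\Gamma h^2<\delta(|c_2|^2+b^2)+\Gamma b^2\le\delta+\Gamma b^2 .\tag{17}$$

Project (15) on the mode $c_1$. Use $\sqrt\rho\,|\ln\rho|\le|\rho-1|$ and Pinsker's inequality $\overline{|\rho-1|}\le\sqrt{2S}$. With (16) and (17) this gives

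$$\dot b\ge\Gamma b-\sqrt{2\delta+2\Gamma b^2}.$$

If the right side were ever positive, $b$ would grow beyond 1. Hence at all times

$$b^2\le\frac{2\delta}{\Gamma(\Gamma-2)}<0.004,\qquad S+2\Gamma h^2<0.144,\qquad h^2<0.009 .$$

Next, let $\rho_2=\sum_jc_jc_{j+2}^*$ be the Fourier coefficient of $\rho$ at $2q$. The entropy inequality $S\ge\overline{\rho F}-\ln\overline{e^F}$ holds for any bounded real $F$. Take $F=2|\rho_2|\cos(2qy+\arg\rho_2)$, for which $\overline{e^F}\le e^{|\rho_2|^2}$. This gives $S\ge|\rho_2|^2$.

Also $|\rho_2-c_0c_2^*|\le h+\sqrt2\,bh+h^2\le\sqrt2\,h$. Combining the two estimates,

$$|c_0c_2|^2\le(\sqrt S+\sqrt2\,h)^2\le(1+\Gamma^{-1})(S+2\Gamma h^2)<0.17 .\tag{18}$$

At $|c_0|=|c_2|$ the left side would exceed $0.24$. So $|c_0|>|c_2|$ persists, and $|c_0|^2>0.49$.

These estimates hold for $\phi_\infty$ too, and there $b=0$. Then (17) and (18) give $|c_0|^2|c_2|^2<0.13\,|c_2|^2$, which is impossible. This proves the claim of Step 2.

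Solutions of (9) depend continuously on their data, and Step 1 applies to every sequence $\epsilon\to0$. Thus, given any tolerance, for all small $\epsilon$ the original solution comes within that tolerance of the wave $p$ at some time $t_1$. The distance is measured in $L^2$, up to a constant phase.

*Step 4. Return to the TDGL equation.* Lemma 1 gives $\|G(0)-\phi(0)\chi\|=O(1/U)$. By Theorem 2, $w=G-G_p$ is as small as we wish at $t_1$ when $U$ is large. Here we absorb the constant phase into $G_p$. By (7), $D=\|w\|^2$ stays small up to $t_1+t_*$, uniformly in $U$.

Since $G_p$ is stationary, we have the exact identity

$$E[G]-E[G_p]=\|\nabla w\|^2+U\big(w,(H+W|G_p|^2)w\big)+I_2 .\tag{19}$$

Comparison with (6) shows that (19) is at most $\mathcal D+I_1$. Inequality (5) with $\vartheta=1/4$ gives $I_1\le2\mathcal D+2D\ln(4e/D)$. Integrate over $[t_1,t_1+1]$ and use the monotonicity of $E$. For every $t\ge t_1+1$,

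$$E(t)-E[G_p]\le\tfrac32D(t_1)+2\max_{[t_1,t_1+1]}D\ln(4e/D)\equiv\gamma .$$

The number $\gamma$ is as small as we wish.

The operator $U(H+W|G_p|^2)$ has a positive eigenfunction with eigenvalue $-p^2$, so it is bounded below by $-p^2$. Thus (19) gives

$$\|\nabla w\|^2+I_2\le\gamma+p^2D .\tag{20}$$

It follows that $g=Ge^{-ipy}$ satisfies $\|\partial_yg\|^2\le2\gamma+4p^2D$. This is small up to $t_1+t_*$, and at all later times if $p=0$. Meanwhile $\|G\|$ is bounded below, by (4) and $E\le E[G_p]/2<0$.

On any line with $\ell^2\oint|g_y|^2<4\oint|g|^2$, the values of $g$ differ from one another by less than $\max|g|$. So $g$ has no zero and no winding there, and $\Psi$ winds $p\ell/2\pi=n-N$ times. The remaining lines carry a weight of at most $\ell^2\|\partial_yg\|^2/4$, which can be made less than $\eta\|G\|^2$. ∎

Closer to the threshold we can still bound the possible outcomes.

**Theorem 4.** *Every local minimum of $\mathcal E$ on a ring has no zeros, and its winding number satisfies $|n_f|\le k_c\ell/2\pi+1/2$.*

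*Proof.* The state $\phi=0$ is not a minimum. For a plane wave, stability and (12) require $k^2\le k_c^2+\pi^2/\ell^2$, which implies the bound. For a modulated state without zeros and with $\Lambda=\ell$, the bound is (11).

A real state that changes sign is a zero mode of $-\partial_y^2+\ln\phi^2$. It cannot be the ground state of this operator, so some imaginary perturbation lowers $\mathcal E$.

There remain states without zeros and with $\Lambda\le\ell/2$. Put $R=|\phi|$ and optimize the phase at fixed winding. For variations with $\int\delta R/R^3=0$, the second variation is the quadratic form of

$$-\partial_y^2+\ln R^2+2-3j^2/R^4 .$$

This operator annihilates $R'$, which has at least four zeros. By Sturm's theorem it has at least three negative eigenvalues. One linear constraint cannot remove them all. ∎

So whenever the evolution (9) ends in a local minimum, $|N-vL/\kappa|\le v_*L/\kappa+1/2$, whatever the flow and the seed.

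## VI. Discussion.

The vortex-sheet picture of Ref. [2] assumes that the new superfluid forms at rest. For fast fronts this is now a consequence of the TDGL equation. If $v>2v_*$ and $\ell\le4\pi k^3$, a generic small seed makes the front shed all $vL/\kappa$ quanta, and the flow at the front stays screened for all later times.

On a long enough front the same seed does not give complete screening. As $\ell\to\infty$, a flow $v[1-\sqrt{1-(v_*/v)^4}]\approx v_*^4/2v^3$ passes through the chain.

The weight $|G|^2$ emphasizes the leading edge of the front, and the vortices are counted there. The term $I_2$ in (20) shows that the density also matches that of the plane front $G_p$ in the layer where the cubic term acts. We do not follow the vortices after they have been shed.

The results have the following limits.

- The front is planar and the temperature profile is linear.
- In Theorem 3 the seed is fixed before $U$ is taken large, and $U_0$ is not computed. For $p>0$ the count is proved over an arbitrarily long but finite time.
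- For $k<3$ outside the range of Theorem 3, we have only the bound of Theorem 4.
- Thermal noise enters only as a seed. At a fixed noise level, mechanism (a) is expected to take over for sufficiently fast fronts.

In the neutron experiments $u$ is estimated to be of order $u_c$ [2]. Of the four theorems, only the first applies directly at such velocities. The observed cubic law is not explained here.

In conclusion, the AKV threshold bounds the flow along every stable periodic front. The nonlinear dynamics of a fast front is governed by a logarithmic Ginzburg-Landau equation, and this equation fixes the number of vortices in the chain.

## References

[1] V. M. H. Ruutu *et al.*, Nature **382**, 334 (1996).

[2] G. E. Volovik, *Defect formation in inhomogeneous 2-nd order phase transition: theory and experiment*, cond-mat/9905320.

[3] T. W. B. Kibble and G. E. Volovik, JETP Lett. **65**, 102 (1997).

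[4] N. B. Kopnin and E. V. Thuneberg, Phys. Rev. Lett. **83**, 116 (1999).

[5] J. Dziarmaga, P. Laguna and W. H. Zurek, Phys. Rev. Lett. **82**, 4749 (1999).

[6] I. S. Aranson, N. B. Kopnin and V. M. Vinokur, Phys. Rev. Lett. **83**, 2600 (1999); Phys. Rev. B **63**, 184501 (2001).

[7] R. Goh, T. J. Kaper, A. Scheel and T. Vo, arXiv:2212.09131; R. Goh, B. Krewson, N. Patel and K. Ratcliff, arXiv:2605.24209.

[8] U. Ebert and W. van Saarloos, Physica D **146**, 1 (2000).

[9] J.-M. Roquejoffre and V. Roussier-Michon, arXiv:1702.08146.

[10] T. Cazenave and A. Haraux, Ann. Fac. Sci. Toulouse Math. **2**, 21 (1980); R. Carles and G. Ferriere, arXiv:2209.14621.

[11] J. S. Langer and V. Ambegaokar, Phys. Rev. **164**, 498 (1967); L. Kramer, H. R. Schober and W. Zimmermann, Physica D **31**, 212 (1988); J.-P. Eckmann, Th. Gallay and C. E. Wayne, Nonlinearity **8**, 943 (1995).
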